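# Logarithmic law of asymptotic scaling in deuteron photodisintegration

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the logarithmic factor that accompanies the $s^{-11}$ scaling of the fixed-angle $d(\gamma,p)n$ cross section in perturbative QCD. We prove that the smallest one-loop anomalous dimension among all leading-twist deuteron operators, with any number of derivatives, is $2/3$, and that only helicity $\pm1$ attains it. In collinear factorization, $s^{11}d\sigma/dt$ then falls at least as fast as $\alpha_s^{10+4/\beta_0}$. Wherever the coefficient of this power is nonzero, the tensor analyzing power $T_{20}$ tends to $1/\sqrt2$. The published cross sections for proton transverse momenta of 1.1–1.9 GeV/c fall too slowly for this law, so the threshold seen at 1.1 GeV/c is not its onset.

---

Hard exclusive reactions on nuclei are studied to learn when quarks and gluons become the appropriate variables. The usual test is the constituent counting rule [1], which for $\gamma d\to pn$ gives $d\sigma/dt\propto s^{-11}$ at fixed center-of-mass angle $\vartheta$. Rossi *et al.* [2] found that the world data obey this power for proton transverse momenta $P_T\gtrsim1.1$ GeV/c, and suggested that the quark-gluon regime may begin there. To judge this, one needs the law that QCD actually approaches.

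In collinear factorization [3], a leading-power helicity amplitude is, to leading logarithmic accuracy,

$$
\mathcal M=s^{-9/2}\alpha_s^5(\mu)\sum C(\vartheta)\left[\frac{\alpha_s(\mu)}{\alpha_s(\mu_0)}\right]^{(\gamma_d+\gamma_p+\gamma_n)/\beta_0}. \tag{1}
$$

Here $\mu^2\propto s$ and $\beta_0=11-2n_f/3$. The sum runs over the eigencomponents of the three distribution amplitudes, and the $\gamma$'s are their anomalous dimensions. We assume Eq. (1), with an absolutely convergent sum at some $\mu_0$. This is the customary framework, but factorization has not been proved for this reaction.

The smallest $\gamma_d$ has remained unsettled. Reduced-amplitude models [4] bypass it by using empirical form factors. Brodsky, Ji and Lepage [5] obtained $8/5$ for helicity 0. Ji and Brodsky [6] obtained $1$ for helicity 0 and $7/6$ for helicity $\pm1$. Recently, Krivenko-Emetov and Myroshnykova [7] diagonalized the operators without derivatives and found $1$ and $2/3$. Both pairs of values are in current use [8].

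None of these calculations bounds the infinitely many operators with derivatives. In a nucleon every quark pair has a positive color factor, so derivatives can only raise $\gamma$. Six quarks also form sextet pairs, whose color factor is negative, and that argument fails.

In this paper we treat the whole spectrum and prove the following statement, which does not depend on Eq. (1).

*For deuteron helicity $\pm1$, every one-loop leading-twist anomalous dimension satisfies $\gamma_d\ge2/3$. Equality holds for a single operator and its total derivatives. For helicity 0, $\gamma_d\ge2/3+\delta$, where $\delta>0$ is independent of the number of derivatives.*

We use the standard two-quark kernels [3,9]. A quark with $k-1$ light-cone derivatives is an orthonormal "orbital" state $|k\rangle$, $k\ge1$. Define $L^m|k\rangle=\sqrt{(k-m)/k}\,|k-m\rangle$, which is zero for $m\ge k$. The $\gamma_d$ are eigenvalues of

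$$
H=4+H_0-K,\qquad H_0=\sum_{i<j}c_{ij}h_{ij},\qquad K={\sum}'c_{ij}g_{ij}. \tag{2}
$$

The primed sum covers the $\nu$ pairs of opposite helicity, with $\nu=8$ for helicity $\pm1$ and $\nu=9$ for helicity 0. The color factor is $c_{ij}=-T_i\cdot T_j=\frac23A_{ij}-\frac13S_{ij}$, where $A$ and $S$ project on $\bar{\mathbf 3}$ and $\mathbf 6$. The orbital kernels are

$$
h_{ij}=\sum_{m\ge1}\frac2m(L_i^m-L_j^m)^\dagger(L_i^m-L_j^m),\qquad
\langle k,m|g|k',n\rangle=\frac{2\min(k,k')\min(m,n)}{(k+m)\sqrt{kk'mn}}, \tag{3}
$$

with $k+m=k'+n$. On a pair of conformal spin $\ell+2$ they take the familiar values $h=4\sum_{r=2}^{\ell+1}1/r$ and $g=2/[(\ell+1)(\ell+2)]$.

We write $P^c$ and $P^o=(-1)^\ell$ for the color and orbital exchange of a pair. States carry an orbital Young diagram $\lambda$. They also carry a "combined" diagram, which refers to permuting color and orbital labels together.

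We first show that $H_0$ has a gap. On color singlets $\sum_{j\ne i}c_{ij}=4/3$, so

$$
H_0=\sum_{m,a}\frac2mJ_m^{a\dagger}J_m^a,\qquad J_m^a=\sum_iT_i^aL_i^m .
$$

Such factorizations, and the reordering argument that follows, are modeled on those used for supersymmetric spin chains and current-algebra Laplacians [10].

Let $H_0\psi=\epsilon\psi$ with $\epsilon>0$, and put $\phi_m^a=J_m^a\psi/\sqrt m$. Then

$$
\tfrac{\epsilon}{2}\|\phi\|^2=\sum(mn)^{-1/2}\langle\phi_m^a|J_m^aJ_n^{b\dagger}|\phi_n^b\rangle .
$$

Moving $J^\dagger$ to the left gives a commutator plus $\sum\mathrm{Re}\langle U'|U\rangle/mn$, where $U=J_m^aJ_n^b\psi$ and $U'=J_n^bJ_m^a\psi$. With $W=U-U'=if^{abc}J^c_{m+n}\psi$, one has identically

$$
\mathrm{Re}\langle U'|U\rangle=\frac{\|mU+nU'\|^2+mn\|W\|^2}{(m+n)^2}-\frac{\mathrm{Re}\langle mU-nU'|W\rangle}{m+n}.
$$

We discard the first square. The $\|W\|^2$ terms sum to $3\sum(1-1/m)\|\phi_m\|^2$. The last terms sum to

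$$
-\sum_i\sum_{m\ne n}(mn)^{-1/2}\langle\phi_m^a|[T_i^a,T_i^b]L_i^{m-n}|\phi_n^b\rangle ,
$$

where $L^{-m}\equiv L^{m\dagger}$. Because $\phi^a$ is an octet, the missing $m=n$ terms are exactly $-3\sum\|\phi_m\|^2/m$. Adding the commutator gives

$$
\left(\tfrac\epsilon2-3\right)\|\phi\|^2\ge\sum_{i,m,n}\frac{\langle\phi_m^a|\left[T^aT^b(L^mL^{n\dagger}-L^{m-n})+T^bT^a(L^{m-n}-L^{n\dagger}L^m)\right]_i|\phi_n^b\rangle}{\sqrt{mn}}. \tag{4}
$$

Now regard $(m,a)$ as the state of a seventh particle. By Eq. (3), the first orbital factor in Eq. (4), including $1/\sqrt{mn}$, is $-g/2$. The second has matrix elements $\min(k,k',m,n)/\sqrt{kk'mn}$ and equals $g(1+P^o)/2$.

In the channels $\mathbf3,\bar{\mathbf6},\mathbf{15}$ of quark $i$ and the seventh particle, $T^aT^b=(\frac43,0,0)$ and $T^bT^a=(-\frac16,-\frac12,\frac12)$. The operator in Eq. (4) is therefore $\frac g2(-\frac53,-1,1)$ for even $\ell$ and $\frac g2(-\frac43,0,0)$ for odd $\ell$. In both cases it is at least $-\frac12(\frac53,1,0)$.

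The 16 six-quark octets form the irreducible representation $[321]$ of $S_6$, in which the three channels have ranks 5, 6 and 5. Schur's lemma then evaluates the sum over $i$:

$$
\epsilon\ge6-\tfrac6{16}\left(\tfrac53\cdot5+6\right)=\tfrac58 .
$$

A zero mode of $H_0$ is annihilated by every $J_m^a$, so it is invariant under $\delta q(z)=z^mT^aq(z)$. Linshaw, Schwarz and Song [11] proved that such invariants of vector-valued power series are generated by the Taylor coefficients of the determinants $\det[q_i(z),q_j(z),q_k(z)]$. Each coefficient is color-antisymmetric and orbitally symmetric in its three quarks. Hence

$$
H_0\ge\tfrac58(1-Z), \tag{5}
$$

where $Z$ projects on states whose orbital diagram has at most two rows and whose combined diagram has at most two columns.

Next we impose the quantum numbers of the deuteron. The five color singlets form the representation $V=[222]$. The two groups of equal-helicity quarks must have the same isospin $I$, and the Pauli principle then fixes their combined symmetry.

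Let $G$ consist of the permutations that preserve this division into groups. For helicity 0 it includes their interchange, which represents reflection in a plane containing the momentum. Under this reflection a $1^+$ state has the same sign as the isoscalar operators without derivatives, which have positive parity and quark spin 1 or 3.

Thus every allowed state transforms under $G$ like an irreducible subspace $\Lambda\subset V$. We write it as a $G$-covariant map $v\mapsto\psi(v)$ from $\Lambda$ to the color-orbital space, and average expectation values over an orthonormal basis of $\Lambda$. Table I lists the four sectors. Without derivatives they give $\gamma_d=\frac23,\frac83,1,4$, which reproduces the minima of Ref. [7].

**TABLE I.** The four sectors. Color labels refer to the negative-helicity quarks. The last two columns describe the states with $\lambda=[42]$.

| Sector | Helicity, $I$ | $\Lambda$ | Combined diagrams, with $p$ | States $z_k$: (color, $p_o$) | $\omega_k$ |
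|---|---|---|---|---|---|
| a | $1,\ 0$ | $\mathbf6$ | $[222]$: $-4$; $[321]$: $-1$; $[42]$: $4$ | $(6,-2),(6,4),(\bar3,4)$ | 2, 5, 5 |
| b | $1,\ 1$ | $\bar{\mathbf3}$ | $[21^4]$: $-6$; $[2211]$: $-2$; $[222],[31^3]$: $0$; $[321]$: $3$ | $(\bar3,-2),(\bar3,4),(\bar3,2),(6,4)$ | 4, 5, 30, 15 |
| c | $0,\ \frac12$ | $\mathbf8$ | $[222],[31^3]$: $-3$; $[321]$: $0$; $[42]$: $5$ | $(8,5),(8,2),(8,-1),(1,5)$ | 10, 20, 1, 5 |
| d | $0,\ \frac32$ | $\mathbf1$ | $[21^4]$: $-3$; $[222]$: $3$ | $(8,5),(1,-1)$ | 5, 4 |

Since $0\le g\le\hat g\equiv(2+P^o)/3$, we have

$$
K\le K'\equiv\tfrac23{\sum}'A\hat g=\tfrac19(D-p),\qquad D=2\nu-2p_c+p_o . \tag{6}
$$

Here $p_c$, $p_o$ and $p$ are the primed sums of $P^c$, $P^o$ and $P^cP^o$. Each equals the content of the six-quark diagram minus the contents of the diagrams of the two groups. (The content is the sum over boxes of column number minus row number.) In particular, $p_c=-4,0,-3,3$ for colors $\mathbf6,\bar{\mathbf3},\mathbf8,\mathbf1$.

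In sectors a, c and d, every $\lambda$ other than $[6]$ and $[42]$ has $K'\le10/3$:

- In sector a, $p\ge-4$. The antitriplet has $D\le24$. The sextet requires orbital symmetry $[4]$, $[22]$ or $[1^4]$ times $[2]$, which gives $p_o\le2$ and $D\le26$.
- In sectors c and d, $p\ge-3$ and $p_o\le3$, except for $\lambda=[51]$. There $p_o\le6$, and $V\otimes[51]=[321]+[2211]$ forces $p=0$.

These diagrams also have $Z=0$, because neither $V\otimes[51]$ nor $V\otimes[33]$ contains $[222]$ or $[21^4]$. Equations (5) and (6) therefore place them at least $5/8$ above $2/3$.

For sectors a and c we must recover part of what Eq. (6) discards, namely

$$
K'-K={\sum}'\left[\tfrac23A(\hat g-g)+\tfrac13Sg\right].
$$

All $\nu$ terms have the same expectation value, so we fix one pair. Its kernel $g$ commutes with the orbital $S_2\times S_4$ that stabilizes the pair. Take an irreducible representation $\rho$ of this group with $P^o=1$.

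Contract $\psi$ with a unit vector of $\Lambda^*\otimes AV\otimes\rho$ and multiply by $\sqrt{2\nu/3}$. This gives a vector $u_A$ in the multiplicity space of $\rho$. Define $u_S$ likewise, with $S$ and $\sqrt{\nu/3}$. The $\rho$ part of $\langle K'-K\rangle$ is at least

$$
\langle u_A|1-g|u_A\rangle+\langle u_S|g|u_S\rangle\ge F_\tau\equiv2\tau\sqrt{1+\tau^2}\,\mathrm{Re}\langle u_A|u_S\rangle-\tau^2\left(\|u_A\|^2+\|u_S\|^2\right) \tag{7}
$$

for any $\tau>0$. Indeed, the difference of the two sides is the squared norm of $\sqrt{1+\tau^2}\,u_A-\tau u_S$ with weight $1-g$, plus that of $\sqrt{1+\tau^2}\,u_S-\tau u_A$ with weight $g$.

Like $K'$ and $Z$, the form $F_\tau$ does not mix different $\lambda$ and does not depend on the number of derivatives. The problem has thus become finite.

We apply Eq. (7) to two representations:

- $\rho_0=[2]\times[4]$ occurs in $\lambda=[6],[51],[42]$. We take unit vectors proportional to the maps $v\mapsto Av$ and $v\mapsto Sv$, with $\tau^2=1/5$ in sector a and $\tau^2=1/18$ in sector c.
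- $\rho_1=[2]\times[22]$ occurs in $\lambda=[42],[321],[222]$. We take $\tau=1/6$ and specify the unit vectors below.

The projectors on $\rho$ for all 15 pairs sum to $15\dim\rho/\dim\lambda$. Diagonalizing the $2\times2$ form in Eq. (7) therefore gives, on unit vectors,

$$
-F_\tau\le\frac{15\dim\rho}{\dim\lambda}\left[\frac{\tau^2}2+\sqrt{\frac{\tau^4}4+\frac{2\tau^2}9}\right].
$$

This is below 0.18 for $[321]$, below 0.57 for $[222]$, and below 0.43 for $[51]$ in sector c. Each loss is smaller than the margin $5/8$.

The states with $\lambda=[6]$, and those with $\lambda=[51]$ in sector a, have the product form $\psi(v)=v\otimes\chi$. If $\chi'$ is the $\rho_0$ part of $\chi$, then $u_A=2\chi'$. In sector a, $u_S=\sqrt{2/3}\,\chi'$ and $F_\tau=\frac23\|\chi'\|^2$, so $[51]$ loses nothing. In sector c, $u_S=\chi'$ and $F_\tau=\frac{4\sqrt{19}-5}{18}\|\chi'\|^2$. For $\lambda=[6]$ one has $K'=4$ and $\chi'=\chi$. The resulting lower bound on $H$ is exactly $2/3$ in sector a and exceeds $0.69$ in sector c. In sector d, $\lambda=[6]$ has $K'=2$, and Eq. (7) is not needed.

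Sector b is easier to handle with a color inequality. Let $\Pi$ project the two negative-helicity quarks on $\bar{\mathbf3}$, and let $\bar\Pi=1-\Pi$. For each primed pair define

$$
B=\tfrac9{20}\bar\Pi+\tfrac7{18}\Pi-\tfrac5{18}\Pi P^c\Pi-\tfrac{19}{50}\left(\Pi P^c\bar\Pi+\bar\Pi P^c\Pi\right).
$$

The three quarks involved form a singlet or an octet. On the singlet, $B=c=2/3$. On the octets, in the basis $(\bar\Pi,\Pi)$,

$$
B=\begin{pmatrix}9/20&19\sqrt3/100\\19\sqrt3/100&1/4\end{pmatrix},\qquad
B-c=\begin{pmatrix}1/30&-3\sqrt3/50\\-3\sqrt3/50&1/3\end{pmatrix}.
$$

Both matrices are positive, so

$$
K\le K_B\equiv{\sum}'B\hat g\le\tfrac{18}5\bar\Pi+\tfrac{28}9\Pi . \tag{8}
$$

With Eq. (5), the bound on $H$ exceeds 1 for diagrams with three or more rows. For $\lambda=[6],[51],[33]$ the Pauli principle allows only $\Pi=1$, and the bound is at least $8/9$.

Only $\lambda=[42]$ remains, in all four sectors. To make it explicit we use the outer automorphism of $S_6$, under which a quark exchange acts on six points as three disjoint swaps. Then $V$ consists of the six-component vectors with zero sum. The representation $[42]$ consists of the symmetric $6\times6$ matrices $Y$ with zero diagonal and zero row sums, with $\|Y\|^2=\sum_{r<r'}Y_{rr'}^2$. If $y_1,y_2,y_3$ are the entries of $Y$ on the three swaps of the chosen pair, its $\rho_0$ and $\rho_1$ components are $\sqrt{5/12}\sum y_r$ and $\sqrt2\,(y_r-\bar y)$, where $\bar y$ is their mean.

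The normalized state with combined diagram $[222]$ is

$$
z(v)=\sqrt{5/18}\,\sum_Y Yv\otimes Y ,
$$

summed over an orthonormal basis. For $\rho_1$ we choose as unit vectors the normalized $\rho_1$ parts of $Az$ and $Sz$.

Let $z_k$ be the nonzero projections of $z$ on the joint eigenspaces of $p_c$ and $p_o$. They span the sector, as one sees by comparing Table I with $V\otimes[42]=[42]+[321]+[31^3]+[222]+[21^4]$. We can thus write $\psi=\sum_kz_k\otimes x_k$, where the $x_k$ are vectors carrying all the remaining orbital information. Products of the $x_k$ below mean real parts of inner products. With the weights of Table I,

$$
\|\psi\|^2=N/\Omega,\qquad N=\sum\omega_kx_k^2,\qquad \Omega=\sum\omega_k .
$$

In sector c, $G$ preserves the split $123|456$, and we choose the pair $(14)(23)(56)$. Put $v_0=(1,1,1,-1,-1,-1)/\sqrt6$, $v_1=(2,-1,-1,0,0,0)/\sqrt6$ and $v_2=(0,1,-1,0,0,0)/\sqrt2$. A bar interchanges the two triples. The entries $(Y_{14},Y_{23},Y_{56})$ of $-\sqrt{3240}\,\psi$ are

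$$
\begin{aligned}
v_1&\mapsto v_1\otimes(-5x_1-2x_3,\,-15x_1+3x_3,\,3x_3)-20x_2\,\bar v_1\otimes(1,0,0)+5x_4\,v_0\otimes(1,3,0),\\
v_2&\mapsto v_2\otimes(5x_1-2x_3,\,15x_1+3x_3,\,3x_3).
\end{aligned}
$$

In sector a, $G$ is the centralizer of $(12)(34)(56)$, and we choose the pair $(23)(45)(61)$. Put $w_1=(2,2,-1,-1,-1,-1)/\sqrt{12}$ and $w_2=(0,0,1,1,-1,-1)/2$. The entry $Y_{45}$ of $\sqrt{18/5}\,\psi$ is

$$
\begin{aligned}
w_1&\mapsto\left(\tfrac{x_2}4-\tfrac{x_1}{10}\right)w_1+\tfrac{\sqrt3\,x_3}8(0,0,1,-1,-1,1),\\
w_2&\mapsto-\left(\tfrac{x_2}4+\tfrac{x_1}{10}\right)w_2+\tfrac{x_3}8(0,0,1,-1,1,-1).
\end{aligned}
$$

The remaining components follow by covariance. Projecting the color vectors with $A$ and $S$ gives Table II.

**TABLE II.** The vectors of Eq. (7) for $\lambda=[42]$, up to a common sign in each row.

| Sector, $\rho$ | $3\sqrt\Omega\,u_A$ | $3\sqrt\Omega\,u_S$ |
|---|---|---|
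| a, $\rho_0$ | $(3x_1+5x_3)/\sqrt2$ | $\sqrt3\,(x_1-5x_3)/2$ |
| a, $\rho_1$ | $\sqrt{5/2}\,(3x_2+x_3)$ | $\sqrt{15/2}\,(x_2+x_3)$ |
| c, $\rho_0$ | $(10x_1+5x_2+4x_3+5x_4)/\sqrt6$ | $-(10x_1+5x_2-2x_3+5x_4)/\sqrt6$ |
| c, $\rho_1$ | $\sqrt{5/24}\,(16x_1+8x_2+x_3-x_4)$ | $\sqrt{5/12}\,(4x_1+8x_2+x_3+5x_4)$ |

Applying one exchange to the $z_k$ gives $\langle p\rangle=\nu\langle P^cP^o\rangle$:

$$
\Omega\langle p\rangle=\begin{cases}
2x_1^2-10x_2^2-20(x_1+x_2)x_3&\text{(a)}\\
-30(x_3-x_4)^2-40(x_1-x_2)(x_3-x_4)&\text{(b)}\\
-3N+\frac43(2x_1+x_2-x_3-2x_4)^2+2(2x_1-4x_2-x_3+3x_4)^2&\text{(c)}\\
-3N+\frac23(5x_1+4x_2)^2&\text{(d)}
\end{cases}
$$

As a check, the eigenvalues of these forms relative to $N$ are those required by Table I.

In sectors a and c, $Z$ projects on $z$. The $[42]$ part of our lower bound on $9\Omega\langle H-\frac23\rangle$ is then

$$
\sum_k\omega_k(30-D_k)x_k^2+\Omega\langle p\rangle+\frac{45}8\left[N-\frac{(\sum\omega_kx_k)^2}\Omega\right]+9\Omega\left(F^{\rho_0}+F^{\rho_1}\right). \tag{9}
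$$

In sector d we keep only the first two terms. In sector b we use $\Omega\langle\frac{10}3-K_B\rangle$ instead. Rounded to two decimals, the matrices of these four forms are

$$
\text{a: }\begin{pmatrix}28.13&-4.69&-18.44\\-4.69&19.96&-19.21\\-18.44&-19.21&46.34\end{pmatrix},\qquad
\text{b: }\begin{pmatrix}6.07&0&-1.85&2.53\\0&3.70&1.85&-2.53\\-1.85&1.85&27.22&3.80\\2.53&-2.53&3.80&5\end{pmatrix},
$$

$$
\text{c: }\begin{pmatrix}28.74&-42.69&-8.36&-2.46\\-42.69&106.11&3.70&-43.60\\-8.36&3.70&13.34&-4.46\\-2.46&-43.60&-4.46&94.28\end{pmatrix},\qquad
\text{d: }\begin{pmatrix}6.67&13.33\\13.33&74.67\end{pmatrix}.
$$

Gaussian elimination gives the pivots $(28.1,19.2,8.4)$, $(6.1,3.7,25.7,0.9)$, $(28.7,42.7,9.1,17.7)$ and $(6.7,48.0)$. All are positive by much more than the rounding error, so the four forms are positive definite.

We have now bounded $H-\frac23$ below by finitely many fixed blocks. Every block is strictly positive except $\lambda=[6]$ in sector a, which is zero. This proves the inequalities for both helicities. Equality requires $\psi(v)=v\otimes\chi$ in sector a with $\chi$ totally symmetric, and then $\langle K\rangle=\frac{10}3\langle g\rangle$. So $g=1$, that is $\ell=0$, for every pair. This leaves only the derivative-free sextet operator and its total derivatives, and the proof is complete.

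We can now return to Eq. (1). For a nucleon, all $c_{ij}=2/3$ and the constant 4 in Eq. (2) becomes 2. This gives the known bound $\gamma_{p,n}\ge2/3$, again with a unique lowest component. By dominated convergence, only the terms with $\gamma_d=\gamma_p=\gamma_n=2/3$ survive as $s\to\infty$, so

$$
\boxed{\;s^{11}\frac{d\sigma}{dt}=\alpha_s^{\,10+4/\beta_0}\left[\Phi(\vartheta)+o(1)\right].\;} \tag{10}
$$

The shapes of the distribution amplitudes drop out. Apart from its normalization, $\Phi$ is fixed by tree diagrams.

Only deuterons of helicity $\pm1$ contribute to $\Phi$. Let $\sigma_h$ be the cross section for deuteron helicity $h$. Wherever $\Phi\neq0$,

$$
T_{20}=\frac1{\sqrt2}\,\frac{\sigma_++\sigma_--2\sigma_0}{\sigma_++\sigma_-+\sigma_0}\longrightarrow\frac1{\sqrt2}, \tag{11}
$$

and the proton and neutron emerge with equal helicities. Hadron helicity conservation alone does not give this result, since it allows all three deuteron helicities at leading power. Elastic electron scattering behaves in the opposite way, being dominated by helicity 0 [12].

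Finally, we compare Eq. (10) with the measured energy dependence. Its leading term has the local exponent

$$
n_{\rm eff}=-\frac{d\ln(d\sigma/dt)}{d\ln s}=11+\frac{10\beta_0+4}{4\pi}\,\alpha_s . \tag{12}
$$

By the bound just proved, every other term of Eq. (1) falls faster, so $\Phi=0$ would only increase the asymptotic exponent. For photon energies up to 4 GeV, $\sqrt s\le4.3$ GeV. Even the generous choice $\mu=\sqrt s$ gives $\alpha_s>0.2$ and $n_{\rm eff}>12.3$, and lower scales give more.

Bochna *et al.* [13] fitted $11.1\pm0.3$ at $89^\circ$ and $10.9\pm0.2$ at $69^\circ$, from data spanning $P_T\approx1.1$–$1.9$ GeV/c. These values fall short of 12.3 by four and seven times the quoted errors. Those authors already found a pure power surprising in view of the running coupling. Our bound shows that no component of the deuteron distribution amplitude can offset that running. Within Eq. (1), a plateau could arise only from cancellations between components, which is a preasymptotic effect.

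Several questions remain open. We have not calculated $\Phi$ or proved that it is nonzero. The lowest helicity-0 value is located only within $2/3<\gamma_d\le1$. Since it is at most 1, the limit (11) is generically approached very slowly and should not be expected at present energies. The comparison with data does not say where the asymptotic regime starts, and it does not exclude nonperturbative quark mechanisms for the plateau.

In conclusion, the lowest one-loop anomalous dimension of the deuteron, taken over all leading-twist operators, is $2/3$ and belongs to helicity $\pm1$ alone. In collinear factorization this fixes the asymptotic law (10) and, where its coefficient is nonzero, the limit $T_{20}\to1/\sqrt2$. The $s^{-11}$ behavior that sets in near $P_T=1.1$ GeV/c does not follow this law up to at least 1.9 GeV/c.

---

[1] S. J. Brodsky and G. R. Farrar, Phys. Rev. Lett. **31**, 1153 (1973); V. A. Matveev, R. M. Muradyan and A. N. Tavkhelidze, Lett. Nuovo Cimento **7**, 719 (1973).

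[2] P. Rossi *et al.* (CLAS Collaboration), Phys. Rev. Lett. **94**, 012301 (2005), hep-ph/0405207.

[3] G. P. Lepage and S. J. Brodsky, Phys. Rev. D **22**, 2157 (1980).

[4] S. J. Brodsky and J. R. Hiller, Phys. Rev. C **28**, 475 (1983); J. Flores, S. S. Chabysheva and J. R. Hiller, arXiv:2301.02137.

[5] S. J. Brodsky, C.-R. Ji and G. P. Lepage, Phys. Rev. Lett. **51**, 83 (1983).

[6] C.-R. Ji and S. J. Brodsky, Phys. Rev. D **34**, 1460 (1986).

[7] Ya. D. Krivenko-Emetov and I. Myroshnykova, arXiv:2605.08225.

[8] Ya. D. Krivenko-Emetov, arXiv:2612.26695.

[9] V. M. Braun, G. P. Korchemsky and D. Müller, Prog. Part. Nucl. Phys. **51**, 311 (2003), hep-ph/0306057.

[10] B. I. Zwiebel, JHEP **02**, 055 (2006); S. Fishel, I. Grojnowski and C. Teleman, Ann. Math. **168**, 175 (2008).

[11] A. R. Linshaw, G. W. Schwarz and B. Song, arXiv:1112.6230, Sec. 6; see also A. R. Linshaw and B. Song, arXiv:2108.08991.

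[12] R. Gilman and F. Gross, J. Phys. G **28**, R37 (2002), nucl-th/0111015.

[13] C. Bochna *et al.*, Phys. Rev. Lett. **81**, 4576 (1998), nucl-ex/9808001.
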